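\documentclass[leqno, 11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sums of two squares over cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any three distinct integers $h_1,h_2,h_3$ there are $\gg X^{2/3-\varepsilon}$ integers $n\leq X$ such that $n+h_1$, $n+h_2$, $n+h_3$ are all sums of two squares. This passes the exponent $1/2$ in a problem of Littlewood and Hooley. The same bound holds for the number of $n\leq X$ such that $n$ and $q(n)$ are both sums of two squares, where $q$ is a monic quadratic polynomial, $xq(x)$ has distinct roots, and there is no $2$-adic obstruction. The main tool is a count of the sums of two squares among the values of a quadratic polynomial whose leading coefficient is almost as large as the number of terms.
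\end{abstract}

\maketitle

\section{Introduction}

Coefficients of modular forms can be summed over the values of a quadratic polynomial with a power saving. This is due to Hooley \cite{Ho1} for the divisor function, and his method also applies to the number $r(n)$ of representations of $n$ as a sum of two squares. For holomorphic cusp forms it is a theorem of Blomer \cite{Bl}, extended by Templier and Tsimerman \cite{TT}. As is pointed out in \cite{Bl}, these results have no counterpart in degree three. For $r(n)$, which is four times the Hecke eigenvalue of an Eisenstein series of weight one, even the order of magnitude of
\[
 \sum_{n\leq X} r\big(n(n+1)(n+2)\big)
\]
is unknown, because it is hard to show that many terms are non-zero.

Let $\cS$ be the set of positive integers that are sums of two squares. For distinct integers $h_1,\dots,h_k$ put
\[
 T(X;h_1,\dots,h_k)=\#\{1\leq n\leq X \mid n+h_1,\dots,n+h_k\in\cS\}.
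\]
In the absence of congruence obstructions this should have order $X(\log X)^{-k/2}$, see \cite{FKR}. Upper bounds of this order come from the sieve \cite{CD, No}. For $k=2$ the matching lower bound was proved by Hooley \cite{Ho3} and Indlekofer \cite{In}. For $k=3$, Littlewood asked whether $T$ tends to infinity, and Hooley \cite{Ho2} showed in 1973 that it does. Parametric solutions are given in \cite{CM}. The best lower bound known to us is
\begin{equation}\label{old}
 T(X;h_1,h_2,h_3)\gg X^{1/2-\varepsilon},
\end{equation}
see \cite{kT}. It is obtained by letting $n$ run through the values of one quadratic polynomial, and such a construction cannot give an exponent larger than $1/2$. Our first result goes beyond this limit.

\begin{satz}\label{thm1}
For any distinct integers $h_1,h_2,h_3$, any $\varepsilon>0$ and all sufficiently large $X$ we have
\[
 T(X;h_1,h_2,h_3)\gg X^{2/3-\varepsilon}.
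\]
In particular, there are $\gg X^{2/3-\varepsilon}$ triples of consecutive integers up to $X$ that consist of sums of two squares.
\end{satz}

The method does not need the cubic polynomial to split completely. Let
\[
 \cS_2=\{2^eu \mid e\in\Z,\ u\in 1+4\Z_2\}
\]
be the group of non-zero sums of two squares in $\Q_2$.

\begin{satz}\label{thm2}
Let $q(x)=x^2+sx+t\in\Z[x]$ with $t\neq0$ and $\Delta=s^2-4t\neq0$. Suppose that $n_0, q(n_0)\in\cS_2$ for some $n_0\in\Z_2$. Then for any $\varepsilon>0$ and all sufficiently large $X$ we have
\[
 \#\{1\leq n\leq X\mid n\in\cS,\ q(n)\in\cS\}\gg_{q,\varepsilon}X^{2/3-\varepsilon}.
\]
Consequently $\sum_{n\leq X}r(nq(n))\gg_{q,\varepsilon} X^{2/3-\varepsilon}$.
\end{satz}

\textbf{Remarks:} 1) The $2$-adic hypothesis is clearly necessary for the first assertion. It holds automatically when $q$ is reducible, see the proof of Lemma \ref{local}. An irreducible example is $q(x)=x^2+x+1$, with $n_0=4$.

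2) The theorems fall short of the conjectured exponent $1$, and they say nothing about irreducible cubic polynomials. For some of those a smaller power lower bound is given in \cite{Iy}.

3) The exponent $2/3$ does not depend on progress towards Selberg's eigenvalue conjecture. Any uniform spectral gap gives the same result. The constants are ineffective as the proof stands, since we use Siegel's theorem.\\

We sketch the argument for three consecutive integers. Let $p\equiv1\pmod 4$ be a prime, and let $m^2\equiv-1/4\pmod p$. The three equations
\begin{equation}\label{example}
\begin{split}
 pn&=m^2+\Big(\frac{p-3}{2}\Big)^2-2,\\
 p(n+1)&=m^2+\Big(\frac{p-1}{2}\Big)^2,\qquad p(n+2)=m^2+\Big(\frac{p+1}{2}\Big)^2
\end{split}
\end{equation}
define the same integer $n$. The last two show that $n+1,n+2\in\cS$. To have $n\in\cS$ as well we must solve
\begin{equation}\label{ternary}
 p(x^2+y^2)-m^2=E,\qquad E=\Big(\frac{p-3}{2}\Big)^2-2 .
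\end{equation}
For instance, $p=13$ and $m=43$ give $n=144$. The reduction to a ternary equation goes back to \cite{Ho2}, and one fixed equation of this type leads to \eqref{old}. We let $p$ grow like a power of $X$. The condition $n\leq X$ then means $m\ll M=(pX)^{1/2}$, and \eqref{ternary} should have about $M/p$ solutions in this range. Each $n$ arises from few primes, so the primes of size $P$ should produce about $(PX)^{1/2}$ different values of $n$. Everything therefore depends on how large $p$ may be in \eqref{ternary}, where the level $p$ and the discriminant $4E\asymp p^2$ grow together. We reach $p=M^{1/2-\varepsilon}$, which allows $P=X^{1/3-\varepsilon}$.

The solutions of \eqref{ternary} correspond to the passages of closed geodesics of discriminant $4E$ through a large disc about one point on a modular curve of level $\asymp p$. We expand their number spectrally, apply the Cauchy--Schwarz inequality, and convert both factors back into counting problems. This strategy, including the way in which the exceptional eigenvalues are absorbed, is that of Grimmelt and Merikoski \cite{GM}, who build on \cite{DFI}. They treat a negative discriminant on average over the level, whereas we need a positive discriminant and a single level. The two counting problems are solved by a version of Linnik's basic lemma with level structure, following \cite{ELMV}, and by a density argument of the kind used by Sarnak and Xue \cite{SX}.

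\section{Notation and Lemmas}

A positive integer that is a sum of two rational squares lies in $\cS$. The non-zero sums of two rational squares form a group. The set $\cS_2\cap\Z_2$ is open in $\Q_2$, and its elements are sums of two squares in $\Z_2$. We use these facts and the bound $r(n)\ll n^{\varepsilon}$ without further comment. We write $\omega(n)$ for the number of distinct prime factors of $n$.

With $q$ as in Theorem \ref{thm2} and $a\neq0$, define
\begin{equation}\label{param}
 n(a,y)=\frac{y^2+(a-s/2)^2-t}{2a}.
\end{equation}

\begin{lemma}\label{ident}
Let $a\neq 0$, $y$ and $n$ lie in a field of characteristic $0$. Then $n=n(a,y)$ if and only if
\begin{equation}\label{id1}
 q(n)=(n+s/2-a)^2+y^2 .
\end{equation}
If $q(x)=(x+h)(x+h')$, this is also equivalent to
\begin{equation}\label{id2}
 2a(n+h)=y^2+\big(a+(h-h')/2\big)^2 .
\end{equation}
\end{lemma}

\textbf{Proof.} Put $u=n+s/2$, so that $q(n)=u^2-\Delta/4$. Each of the three equations says that $2au=y^2+a^2+\Delta/4$.\\

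The next lemma finds a suitable $2$-adic point of this parametrization.

\begin{lemma}\label{local}
Suppose that $q$ satisfies the hypotheses of Theorem \ref{thm2}. Then there are $\alpha\in\cS_2$ and $\eta\in\Q_2$ with $n(\alpha,\eta)\in\cS_2\cap\Z_2$ and $(\alpha-s/2)^2\neq t$.
\end{lemma}

\textbf{Proof.} The last condition can be arranged at the end by a small change of $\alpha$. Let $\mathrm N$ denote the norm of $\Q_2(i)/\Q_2$. By \eqref{id1} it is enough to find $n\in\cS_2\cap\Z_2$ and $z=x+iy\in\Q_2(i)$ with
\[
 \mathrm Nz=q(n),\qquad u-x\in\cS_2,\qquad\text{where } u=n+s/2 .
\]
We can then take $\alpha=u-x$ and $\eta=y$.

Suppose first that $\Delta$ is not a square in $\Q_2$. Take $n=n_0$ and any $z$ of norm $q(n_0)$. Replacing $z$ by $zw^2/\mathrm Nw$, where $w=\xi+i\zeta\neq0$, changes $u-x$ into
\[
 \frac{(u-x)\xi^2+2y\xi\zeta+(u+x)\zeta^2}{\xi^2+\zeta^2}.
\]
The numerator is a binary form of determinant $\Delta/4$. If it is isotropic, it takes all values. Otherwise its non-zero values fill a coset of the norm group of $\Q_2(\sqrt{-\Delta})$. This group and $\cS_2$ are different subgroups of index $2$ in $\Q_2^{\ast}$, so the coset meets $\cS_2$. In both cases a suitable $w$ exists.

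Suppose now that $\Delta$ is a square in $\Q_2$, so that $q(x)=(x+h)(x+h')$ with distinct $h,h'\in\Z_2$. We claim that any three elements $h_1,h_2,h_3$ of $\Z_2$ admit some $n\in\Z_2$ with all $n+h_j\in\cS_2$. We may assume that they are distinct. After relabelling, translating and dividing by a power of $2$, we may assume that $h_1=0$, $h_2$ is even and $h_3$ is odd.

If $4\mid h_2$, take $n\equiv1\pmod4$. Then $n$ and $n+h_2$ lie in $\cS_2$, and $n+h_3$ ranges over an even class modulo $4$, which contains $2$ or $4$. If $h_2\equiv2\pmod4$, take $n+h_3\equiv1\pmod4$. One of $n$, $n+h_2$ is then $\equiv2\pmod4$, and we fix $n$ modulo $8$ so that it is $\equiv2\pmod8$. The other ranges over a class modulo $8$ that contains $4$ or $8$. This proves the claim.

So there is $n\in\cS_2\cap\Z_2$ with $n+h=\mathrm Nz_1$ and $n+h'=\mathrm Nz_2$. Here $z_1\neq z_2$. For $z=z_1\bar z_2$ we get $u-x=\mathrm N(z_1-z_2)/2\in\cS_2$.\\

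The analytic part of the paper is contained in the following statement, which is proved in Section 4.

\begin{prop}\label{main}
Let $K\geq1$ and $\delta,\varepsilon>0$. Let $A$ and $E$ be positive integers, and write $A=2^fN$ with $N$ odd. Assume that
\begin{enumerate}
\item[(i)] every prime factor of $N$ is $\equiv1\pmod4$, and $E$ is a non-zero square modulo each of them;
\item[(ii)] $(m_0^2+E)/A\in\cS_2\cap\Z_2$ for some $m_0\in\Z_2$;
\item[(iii)] $E$ is neither a square nor twice a square;
\item[(iv)] $A^2\leq KE$, and the largest power of $2$ dividing $AE$ is at most $K$.
\end{enumerate}
If $M$ is sufficiently large in terms of $K,\delta,\varepsilon$, and $A\sqrt E\leq M^{1-\delta}$, then
\[
 \#\Big\{m\in\Z \ \Big|\ |m|\leq M,\ \frac{m^2+E}{A}\in\cS\Big\}\geq\frac{M^{1-\varepsilon}}{A}.
\]
\end{prop}

The bound is sharp up to a factor $M^{O(\varepsilon)}$, since $m$ is confined to $O_K(2^{\omega(N)})$ classes modulo $A$.\\

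We now recall the spectral theory needed for the proof, see \cite[\S1.8 and Theorem 7.4]{Iw}. Let $d(z,w)$ be the hyperbolic distance on the upper half-plane $\HH$. Let $\Gamma$ be a torsion-free congruence subgroup of $PSL_2(\Z)$. We write $u_\varpi$ for the members of an orthonormal basis of the discrete spectrum of $\Gamma\backslash\HH$ and for the Eisenstein series on the critical line. The eigenvalue of $u_\varpi$ is $1/4+t_\varpi^2$, and $\int\ldots d\varpi$ denotes the sum over the discrete spectrum plus the usual integrals over the continuous spectrum. The constant function has $t_\varpi=i/2$. By Selberg's theorem \cite{Se}, every other $t_\varpi$ is real or of the form
\begin{equation}\label{selberg}
 t_\varpi=i\nu_\varpi,\qquad 0<\nu_\varpi\leq1/4 .
\end{equation}
In the latter case we call $\varpi$ exceptional.

Let $k(d(z,w))$ be a smooth, compactly supported point-pair invariant. Then
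\begin{equation}\label{pretrace}
 \sum_{\gamma\in\Gamma}k(d(z,\gamma w))=\int h(t_\varpi)u_\varpi(z)\overline{u_\varpi(w)}\,d\varpi,
\end{equation}
with absolute and locally uniform convergence, where
\[
 h(t)=2\pi\int_0^\infty k(\rho)\phi_t(\rho)\sinh\rho\,d\rho,\quad
 \phi_t(\rho)=\frac1\pi\int_0^\pi(\cosh\rho+\sinh\rho\cos\vartheta)^{-\frac12+it}d\vartheta .
\]
Here and in Section 4 the letter $t$ is a spectral parameter, not the coefficient of $q$. The spherical function $\phi_t$ is real on the spectrum and satisfies
\begin{equation}\label{spherical}
 \phi_t(\rho)\ll(1+\rho)e^{(|\Im t|-1/2)\rho}.
\end{equation}
Convolution of kernels on $\HH$ corresponds to multiplication of their transforms. If $h(t)=\int_{\mathbb R} g(v)e^{itv}dv$ with $g$ smooth, even and compactly supported, then $h$ is the transform of
\begin{equation}\label{inversion}
 k(\rho)=-\frac{1}{\sqrt2\,\pi}\int_\rho^\infty\frac{g'(v)\,dv}{\sqrt{\cosh v-\cosh\rho}} .
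\end{equation}

For $T\geq1$ fix a smooth kernel $k_T$ of total mass $1$ on $\HH$, supported in $\rho\leq1/(5T)$, with $0\leq k_T\ll T^2$. Let $h_T$ be its transform. If $|t|\leq T$ and $\rho\leq 1/(5T)$, the integrand defining $\phi_t(\rho)$ differs from $1$ by at most $e^{2/5}-1<1/2$. Hence
\begin{equation}\label{hT}
 h_T(t_\varpi)\geq1/2\qquad\text{for }|t_\varpi|\leq T.
\end{equation}
Since $k_1$ is smooth, we also have $h_1(t_\varpi)\ll(1+|t_\varpi|)^{-3}$.

Let $\sigma$ be a finite positive measure of compact support on $\Gamma\backslash\HH$. We use the same letter for its $\Gamma$-invariant lift to $\HH$, and put
\[
 \hat\sigma(\varpi)=\int_{\Gamma\backslash\HH}u_\varpi\,d\sigma,\qquad
 \cP_\sigma(\rho)=\int_{\Gamma\backslash\HH}\sigma\big(\{w\in\HH\mid d(z,w)\leq\rho\}\big)\,d\sigma(z).
\]

\begin{lemma}\label{meanvalue}
For $T\geq1$ and $\rho\geq2$ we have, with absolute implied constants,
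\begin{align}
 \int_{|t_\varpi|\leq T}|\hat\sigma(\varpi)|^2d\varpi&\ll T^2\,\cP_\sigma(1),\label{mv1}\\
 \sum_{\varpi\text{ exceptional}}e^{\nu_\varpi\rho}|\hat\sigma(\varpi)|^2&\ll\cP_\sigma(1)+e^{-\rho/2}\,\cP_\sigma(\rho+1).\label{mv2}
\end{align}
\end{lemma}

\textbf{Proof.} We integrate \eqref{pretrace} against $\sigma$ in both variables, with a function $h$ that is non-negative on the spectrum. For \eqref{mv1} take $h=h_T^2$ and use \eqref{hT}. The kernel $k_T\ast k_T$ is $O(T^2)$ and vanishes at distances greater than $1$.

For \eqref{mv2} take $h(t)=h_1(t)^2(2+2\cos\rho t)$, so that $h(i\nu_\varpi)\geq e^{\nu_\varpi\rho}/4$. The term $2h_1^2$ contributes $O(\cP_\sigma(1))$ as before. The function $h_1^2$ is the Fourier transform of a fixed smooth even function $g_1$ supported in $[-1,1]$. The other term therefore corresponds to $g(v)=g_1(v-\rho)+g_1(v+\rho)$. By \eqref{inversion}, its kernel vanishes at distances $d>\rho+1$. For $d\leq\rho+1$ put $d'=\max(d,\rho-1)$. Then $\cosh v-\cosh d\gg(v-d')e^{\rho}$ for $v\geq d'$, so the kernel is
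\[
 \ll e^{-\rho/2}\int_{d'}^{\rho+1}(v-d')^{-1/2}dv\ll e^{-\rho/2}.
\]
This gives \eqref{mv2}.\\

Finally, write $[a,b,c]$ for the binary form $a\xi^2+b\xi\zeta+c\zeta^2$. The pairing
\[
 \langle[a,b,c],[a',b',c']\rangle=\tfrac14(bb'-2ac'-2a'c)
\]
is invariant under $SL_2(\Z)$, and a form $Q$ has discriminant $4\langle Q,Q\rangle$.

\begin{lemma}\label{linnik}
Let $E$ be a positive non-square integer and let $l\neq\pm E$ be an integer. The pairs $(Q,Q')$ of integral forms of discriminant $4E$ with $\langle Q,Q'\rangle=l$ fall into
\[
 \ll_\varepsilon (E,l)^{1/2}(E+|l|)^{\varepsilon}
\]
orbits under $SL_2(\Z)$.
\end{lemma}

\textbf{Proof.} This is the classical bound for the number of representations of a binary form by the ternary form $b^2-4ac$. See \cite[Proposition 3.4 and Corollary 3.5]{ELMV}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

In this section implied constants may depend on $q$ and $\varepsilon$, and $\varepsilon$ is small. Take $\alpha$ and $\eta$ from Lemma \ref{local}, and write $\alpha=2^e\alpha_1$ with $\alpha_1\in 1+4\Z_2$. By continuity there is an integer $b\geq3$ such that, for all $a\in\alpha(1+2^b\Z_2)$,
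\begin{equation}\label{nearby}
 n(a,\eta)\in\cS_2\cap\Z_2,\qquad |(a-s/2)^2-t|_2=|(\alpha-s/2)^2-t|_2\neq0 .
\end{equation}
Fix a prime $p_0\equiv\alpha_1^{-1}\pmod{2^b}$, so that $p_0\equiv1\pmod4$. Fix an integer $g\geq\max(1,-e)$ with $2^g\eta\in\Z_2$, and put $L=2^gp_0$.

Let
\[
 P=X^{1/3-\varepsilon},\qquad M=\tfrac12(PX)^{1/2}.
\]
For each prime $p\in[P,2P]$ with $p\equiv1\pmod{2^b|\Delta|}$ define
\begin{gather*}
 a=\frac{2^ep}{p_0},\qquad A=2aL^2=2^{2g+e+1}p_0p,\\
 E=L^2\big((a-s/2)^2-t\big)=(2^{g+e}p-Ls/2)^2-L^2t .
\end{gather*}
The numbers $A$ and $E$ are integers. For large $X$ we have $A\asymp P$ and $E\asymp P^2$. Moreover $a\in\alpha(1+2^b\Z_2)$, and
\begin{equation}\label{nm}
 n(a,m/L)=\frac{m^2+E}{A}.
\end{equation}

We check the hypotheses of Proposition \ref{main}, with $N=p_0p$. We have
\[
 E\equiv(2^{g+e}p)^2\pmod{p_0},\qquad E\equiv(L/2)^2\Delta\pmod p .
\]
Since $p\equiv1\pmod{8|\Delta|}$, quadratic reciprocity shows that $\Delta$ is a non-zero square modulo $p$. This gives (i). Condition (ii), with $m_0=L\eta$, follows from \eqref{nearby} and \eqref{nm}. Condition (iv) holds with $K$ depending only on $q$, by the second part of \eqref{nearby}. If (iii) fails, then $U=2^{g+e}p-Ls/2$ satisfies
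\[
 U^2-V^2=L^2t\qquad\text{or}\qquad U^2-2V^2=L^2t
\]
for some integer $V$. Since $t\neq0$, these equations have $O(\log P)$ solutions with $U\ll P$. We discard the corresponding primes, and $\gg P/\log P$ primes remain. Finally,
\[
 A\sqrt E\ll X^{2/3-2\varepsilon},\qquad M\asymp X^{2/3-\varepsilon/2},
\]
so $A\sqrt E\leq M^{1-\varepsilon}$ for large $X$.

Proposition \ref{main} now gives $\gg M^{1-\varepsilon}/\log P$ pairs $(p,m)$ with $|m|\leq M$ for which the number $n$ in \eqref{nm} lies in $\cS$. Since $A\geq P$, we have $n\leq X/4+O(P)\leq X$. By \eqref{id1},
\begin{equation}\label{mult}
 L^2q(n)=(Ln+Ls/2-2^{g+e}p)^2+m^2 .
\end{equation}
Hence $q(n)\in\cS$, unless $n$ is one of the at most two zeros of $q$. Equation \eqref{mult} also shows that a given $n$ comes from at most $r(L^2q(n))\ll X^{\varepsilon}$ pairs $(p,m)$. We have thus found $\gg X^{2/3-3\varepsilon}$ different integers $n\leq X$ with $n,q(n)\in\cS$. As $\varepsilon$ is arbitrary, Theorem \ref{thm2} follows.\\

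For Theorem \ref{thm1} we may assume that $h_1=0$. Take $q(x)=(x+h_2)(x+h_3)$. Then $t\Delta\neq0$, and the $2$-adic hypothesis holds by the claim in the proof of Lemma \ref{local}. In the construction above, $2a=2^{e+1}p/p_0$ is a sum of two rational squares. By \eqref{id2}, so are the integers $n+h_2$ and $n+h_3$. They are positive for all but $O(1)$ of our integers $n$, and then $n$, $n+h_2$ and $n+h_3$ all lie in $\cS$. This proves Theorem \ref{thm1}.

\section{Proof of Proposition \ref{main}}

Implied constants may now depend on $K$. We write $U\preccurlyeq V$ if $U\ll_{\varepsilon}M^{\varepsilon}V$ for every $\varepsilon>0$. Note that $A\asymp N\ll\sqrt E\leq M$.\\

\textbf{Forms and geodesics.} By (i) there is an integer $\iota$ with $\iota^2\equiv-1\pmod N$. By (i) and (ii) there are $x_0,y_0\in\Z_2$ with
\[
 x_0^2+y_0^2=m_0^2+E\equiv0\pmod{2^f}.
\]
The form $Q_0=[m_0+x_0,2y_0,m_0-x_0]$ over $\Z_2$ has discriminant $4E$. Let $\cQ$ be the set of integral forms $Q$ of discriminant $4E$ with
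\[
 Q\equiv Q_0\pmod{2^{f+1}},\qquad Q(\iota,1)\equiv0\pmod N .
\]
Every $Q\in\cQ$ can be written as $[m+x,2y,m-x]$ with integers $m,x,y$, and then
\begin{equation}\label{coords}
 x^2+y^2=m^2+E,\qquad m\equiv m_0\pmod{2^f},\qquad x\equiv\iota y\pmod N .
\end{equation}
It follows that $A\mid m^2+E$. Since $A\in\cS$, we get $(m^2+E)/A\in\cS$. Each $m$ with $|m|\leq M$ belongs to at most $r(m^2+E)\preccurlyeq1$ forms. So it is enough to prove
\begin{equation}\label{goal}
 \#\{Q\in\cQ\mid |m|\leq M\}\succcurlyeq M/N .
\end{equation}

Let $\Gamma$ be the image in $PSL_2(\Z)$ of the group of matrices that are congruent to the identity modulo $2^{f+1}$ and fix the point $(\iota:1)\in\mathbb P^1(\Z/N\Z)$. It is a torsion-free congruence subgroup, it acts on $\cQ$, and
\begin{equation}\label{volume}
 \vol(\Gamma\backslash\HH)\ll\#\mathbb P^1(\Z/N\Z)\preccurlyeq N .
\end{equation}
To $Q=[a,b,c]$ attach the geodesic $G_Q=\{z\in\HH\mid a|z|^2+b\Re z+c=0\}$. Its distance from the point $i$ is given by
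\begin{equation}\label{dist}
 \sinh d(i,G_Q)=\frac{|a+c|}{2\sqrt E}=\frac{|m|}{\sqrt E}.
\end{equation}
Let $\mu$ be the sum over $Q\in\cQ$ of the arc length measures on $G_Q$. Since $E$ is not a square, $\mu$ descends to a finite measure on $\Gamma\backslash\HH$, carried by finitely many closed geodesics. Its total mass is
\[
 \cL=\sum_{Q\in\cQ/\Gamma}\operatorname{length}(\Gamma_Q\backslash G_Q),
\]
where $\Gamma_Q$ is the stabilizer of $Q$. We shall use twice that, by (i) and Hensel's lemma, an integral form of discriminant $4E/4^j$ has exactly $2^{\omega(N)}$ zeros in $\mathbb P^1(\Z/N\Z)$.\\

\textbf{The total length.} We claim that
\begin{equation}\label{length}
 \cL\succcurlyeq\sqrt E .
\end{equation}
Write $Q_0=2^jQ_1$ with $Q_1$ primitive over $\Z_2$. Its discriminant $D=4E/4^j$ is a positive non-square integer congruent to $0$ or $1$ modulo $4$, and $D\asymp E$ by (iv). The form $Q_1$ represents some $a_0\in\Z_2^{\ast}$. Any form over $\Z_2$ of discriminant $D$ that represents $a_0$ is $SL_2(\Z_2)$-equivalent to
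\[
 \big[a_0,\ b_0,\ (b_0^2-D)/(4a_0)\big],\qquad b_0\in\{0,1\},\quad b_0\equiv D\pmod2,
\]
and hence to $Q_1$.

By (iii), some odd prime divides $D$ to an odd power. Quadratic reciprocity and Dirichlet's theorem therefore give a prime $\ell\equiv a_0\pmod8$ with $\left(\frac D\ell\right)=1$. In the group of proper classes of primitive forms of discriminant $D$, let $\mathfrak a$ be a class that represents $\ell$. Every class $\mathfrak b$ represents an odd integer $\beta$, and then $\mathfrak a\mathfrak b^2$ represents $\ell\beta^2\in a_0(\Z_2^{\ast})^2$. So every form $F$ in $\mathfrak a\mathfrak b^2$ is $SL_2(\Z_2)$-equivalent to $Q_1$. Moreover $F$ has a zero in $\mathbb P^1(\Z/N\Z)$, which an element of $SL_2(\Z/N\Z)$ moves to $(\iota:1)$. The map $SL_2(\Z)\to SL_2(\Z/2^{f+1}N\Z)$ is surjective, so the class $\mathfrak a\mathfrak b^2$ contains a form $F$ with $2^jF\in\cQ$.

By genus theory there are at least $2^{-\omega(D)}h(D)$ classes $\mathfrak a\mathfrak b^2$, where $h(D)$ is the class number. Each contributes at least $2\log\epsilon_D$ to $\cL$, where $\epsilon_D>1$ is the fundamental unit of norm $1$ in the order of discriminant $D$. Siegel's theorem gives $h(D)\log\epsilon_D\gg_\varepsilon D^{1/2-\varepsilon}$, and \eqref{length} follows.\\

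\textbf{Close pairs of geodesics.} Next we show that
\begin{equation}\label{pairs}
 \cP_\mu(1)\preccurlyeq\cL^2/N .
\end{equation}
By unfolding, $\cP_\mu(1)$ is a sum over the $\Gamma$-orbits of pairs $(Q,Q')\in\cQ^2$. Each orbit contributes the measure of
\[
 \{(z,w)\in G_Q\times G_{Q'}\mid d(z,w)\leq1\}
\]
modulo the stabilizer of the pair. The pairs with $Q'=\pm Q$ contribute at most $4\cL$.

Let $Q'\neq\pm Q$, and put
\[
 l=\langle Q,Q'\rangle=xx'+yy'-mm'\in\Z .
\]
If $l=\pm E$, then $Q\mp Q'$ is a non-zero form of discriminant $0$ orthogonal to $Q$. Its rational double root is then a root of $Q$, which is impossible. Thus $l\neq\pm E$. For a suitable arc length parametrization $z(\tau)$ of $G_Q$ we have
\[
 \sinh d(z(\tau),G_{Q'})=\frac{|l^2-E^2|^{1/2}}{E}\cdot
 \begin{cases}|\sinh\tau|,&|l|<E,\\ \cosh\tau,&|l|>E.\end{cases}
\]
So the pair contributes nothing unless $|l|\leq2E$. Since $|l^2-E^2|\geq1$, it always contributes $O(\log 2E)$.

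The level enters through a congruence. By \eqref{coords} we have $xx'+yy'\equiv0$ and $m^2\equiv m'^2\equiv-E$ modulo $N$. Therefore
\[
 l^2\equiv E^2\pmod N ,
\]
which confines $l$ to $2^{\omega(N)}$ classes modulo $N$.

The $SL_2(\Z)$-orbit of $(Q,Q')$ contains $O(2^{\omega(N)})$ orbits under $\Gamma$ that lie in $\cQ^2$. Indeed, a coset $\gamma\Gamma$ is determined by $\gamma$ modulo $2^{f+1}$ and by the point $\gamma(\iota:1)$, and if $Q\circ\gamma\in\cQ$, then this point is a zero of $Q$ modulo $N$. Lemma \ref{linnik} and the condition $(E,N)=1$ now give
\[
 \cP_\mu(1)\preccurlyeq\cL+\sum_{\substack{|l|\leq2E\\ l^2\equiv E^2\ (N)}}(E,l)^{1/2}
 \preccurlyeq\cL+\sum_{e\mid E}e^{1/2}\Big(1+\frac{E}{eN}\Big)
 \preccurlyeq\cL+\sqrt E+\frac EN .
\]
In view of \eqref{length} and $N\ll\sqrt E$, this proves \eqref{pairs}.\\

\textbf{The exceptional spectrum at the point $i$.} Let $\sigma$ be the unit mass at the image of $i$ in $\Gamma\backslash\HH$. Then $\hat\sigma(\varpi)=u_\varpi(i)$, and $\cP_\sigma(\rho)$ is the number of $\gamma\in\Gamma$ with $d(i,\gamma i)\leq\rho$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put
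\[
 n=a^2+b^2+c^2+d^2=2\cosh d(i,\gamma i).
\]
Then
\[
 n-2=(a-d)^2+(b+c)^2,\qquad n+2=(a+d)^2+(b-c)^2,
\]
so each $n$ belongs to $O(n^{\varepsilon})$ matrices. If $\gamma$ fixes $(\iota:1)$, then $(a-d)\iota+b+c\equiv0\pmod N$, and hence $N\mid n-2$. It follows that
\[
 \cP_\sigma(\rho)\ll_\varepsilon e^{\varepsilon\rho}(1+e^{\rho}/N).
\]
Lemma \ref{meanvalue}, with $\rho=2+2\log N$ in \eqref{mv2}, now gives
\begin{equation}\label{point}
 \int_{|t_\varpi|\leq T}|u_\varpi(i)|^2d\varpi\ll T^2,\qquad
 \sum_{\varpi\text{ exceptional}}N^{2\nu_\varpi}|u_\varpi(i)|^2\preccurlyeq1 .
\end{equation}
\\

\textbf{Conclusion.} Put $R=M/\sqrt E$. By hypothesis,
\begin{equation}\label{RN}
 R/N\geq M^{\delta}.
\end{equation}
Let $k$ be the convolution of $k_1$ with the characteristic function of the disc of radius $\log R-1$. Then $k$ is smooth, $0\leq k\leq1$, and $k(\rho)=0$ for $\rho\geq\log R$. By \eqref{spherical} its transform satisfies
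\begin{equation}\label{hbound}
 h(i/2)\asymp R,\qquad h(t_\varpi)\preccurlyeq R^{1/2+|\Im t_\varpi|}(1+|t_\varpi|)^{-3}.
\end{equation}
Consider
\[
 \cK=\int_{\HH}k(d(z,i))\,d\mu(z).
\]
A geodesic $G_Q$ contributes at most $2\log R$ to $\cK$. By \eqref{dist} it contributes nothing unless $|m|\leq M$. Hence
\begin{equation}\label{upper}
 \cK\preccurlyeq\#\{Q\in\cQ\mid|m|\leq M\}.
\end{equation}

On the other hand, folding the integral and applying \eqref{pretrace} gives
\[
 \cK=\frac{h(i/2)\,\cL}{\vol(\Gamma\backslash\HH)}+\int_{t_\varpi\neq i/2}h(t_\varpi)\,\hat\mu(\varpi)\,\overline{u_\varpi(i)}\,d\varpi .
\]
The first term is $\succcurlyeq\cL R/N$, by \eqref{volume} and \eqref{hbound}.

We split the real $t_\varpi$ into the range $|t_\varpi|\leq1$ and the dyadic ranges $T/2<|t_\varpi|\leq T$. By the Cauchy--Schwarz inequality, \eqref{mv1}, \eqref{pairs}, \eqref{point} and \eqref{hbound}, they contribute
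\[
 \preccurlyeq\sum_{T=1,2,4,\ldots}\frac{R^{1/2}}{T^{3}}\big(T^2\cP_\mu(1)\big)^{1/2}\,T\preccurlyeq\cL\Big(\frac RN\Big)^{1/2}.
\]
For exceptional $\varpi$ we have $R^{\nu_\varpi}\leq(R/N)^{1/4}N^{\nu_\varpi}$, by \eqref{selberg} and \eqref{RN}. Using the second bound in \eqref{point}, we see that they contribute
\[
 \preccurlyeq R^{1/2}\Big(\frac RN\Big)^{1/4}\cP_\mu(1)^{1/2}
 \Big(\sum_{\varpi\text{ exceptional}}N^{2\nu_\varpi}|u_\varpi(i)|^2\Big)^{1/2}
 \preccurlyeq\cL\Big(\frac RN\Big)^{3/4}.
\]
By \eqref{RN} the first term dominates once $M$ is large. Together with \eqref{length} this yields
\[
 \cK\succcurlyeq\frac{\cL R}{N}\succcurlyeq\frac MN .
\]
Comparison with \eqref{upper} gives \eqref{goal}, and Proposition \ref{main} is proved.

\end{document}
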